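\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}
\theoremstyle{definition}
\newtheorem{mydef}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\Pic}{Pic}

\title{The Brill-Noether curve as a zero locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a general curve $C$ of genus $2a+1$, the pencils of degree $a+2$ are parametrized by a curve. We realize this curve as the zero locus of a section of a vector bundle on a symmetric product of $C$. Its genus then follows, in every characteristic, from the ordinary adjunction formula. We also give a short proof that its gonality is $6$ when $C$ has genus $5$ and the characteristic is not $2$.
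\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field and a smooth projective curve $C$ of genus $g$ over it. The line bundles of degree $d$ on $C$ with $h^0\geq r+1$ form a closed subscheme $W^r_d(C)$ of $\Pic^d(C)$. If $C$ is general and
$$\rho(g,r,d)=g-(r+1)(g-d+r)$$
equals one, this scheme is a smooth connected curve, known as the \emph{Brill-Noether curve}. For pencils, this happens when $g=2a+1$ and $d=a+2$.

The genus of the Brill-Noether curve was found by Kempf \cite{Kem85} for $r=1$. Pirola \cite{Pir85} and Eisenbud-Harris \cite{EH87} obtained it for all $r$ from the formula of Harris-Tu \cite{HT84} for Chern numbers on degeneracy loci. More general formulas for degeneracy loci are applied in \cite{PP95} and \cite{ACT}. Castorena, L\'opez Mart\'in and Teixidor i Bigas \cite[Theorem 1.2]{CLT} reproved the case $r=1$ by specializing to a chain of elliptic curves and counting the components and nodes of the space of limit linear series, a method extended in \cite{CLPT} and \cite{CP}. They also showed, with admissible covers, that $W^1_4(C)$ has gonality $6$ when $g=5$.

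This note gives a short proof of the genus formula of \cite{CLT}. Choose a point $P\in C$. Each pencil of degree $a+2$ contains exactly one divisor of the form $D+P$, so the Brill-Noether curve lies in the symmetric product $C_{a+1}$. There it is cut out by one section of a bundle of rank $a$, and adjunction gives the genus. The computation involves no degeneration and no determinantal formula, not even that of Porteous. It does not assume the class of $W^1_{a+2}(C)$ in the Jacobian or Castelnuovo's count of pencils. In Section \ref{sec:gon}, which is independent of Section \ref{sec:genus}, the residue theorem replaces the admissible covers of \cite{CLT}.

Both statements are known, and the tools are classical. The Chern classes of symmetric products go back to Mattuck \cite{Mat61} and Macdonald \cite{Mac62}. Describing special divisors by bundle maps on $C_d$ is standard, as is replacing a degeneracy locus by a zero locus in a Grassmann bundle \cite[Chapters II and IV]{ACGH}. The simplification comes from noticing that $C_{a+1}$ can take the place of that Grassmann bundle. The earlier proof closest in scope is Kempf's. We know it only through \cite{CLPT}, which describes the original proofs as cohomology computations in the Jacobian, so some overlap with it is possible.

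\section{Symmetric products and the genus of the Brill-Noether curve}\label{sec:genus}

\begin{teo}\label{genus}
Let $a\geq1$, and let $C$ be a general curve of genus $g=2a+1$ over an algebraically closed field. The curve $W=W^1_{a+2}(C)$ has genus
$$g_W=1+\frac{2a(2a+1)}{a+2}\,\mathfrak c_a,\qquad\text{where}\quad \mathfrak c_a=\frac1{a+1}\binom{2a}{a}.$$
\end{teo}

The generality of $C$ is used only through the Brill-Noether theorem: $C$ has no $g^1_{a+1}$, and the scheme $W$ is a smooth connected curve \cite{GH80,Gie82,FL81}. For its validity in all characteristics, see \cite[Theorem 2.2]{Vogt} and the discussion following it.

Put $X=C_{a+1}$ and fix $P\in C$. Let $H\subset X$ be the locus of divisors containing $P$, and let
$$u:X\longrightarrow\Pic^{a+2}(C),\qquad D\longmapsto\OO_C(D+P).$$
Write $x$ for the class of $H$, and $\theta$ for the theta class as well as for its pullback to $X$. Classes are taken modulo numerical equivalence, with rational coefficients. We quote two textbook formulas that hold for every smooth curve; see \cite[Chapters I and VII]{ACGH}, or \cite{KL74} for arbitrary characteristic.

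\begin{enumerate}
\item[(P)] \emph{Poincar\'e's formula.} On $X$ one has $x^{a+1-i}\theta^i/i!=\binom gi$ for $0\leq i\leq a+1$.
\item[(M)] \emph{Mattuck's formula.} For $e\geq 2g-1$, the Poincar\'e bundle on $C\times\Pic^e(C)$ that is trivial along $\{P\}\times\Pic^e(C)$ pushes forward to a vector bundle on $\Pic^e(C)$ with total Chern class $\exp(-\theta)$.
\end{enumerate}

\begin{mydef}
Let $\DD\subset C\times X$ be the universal divisor and $\pi:C\times X\to X$ the projection. Set
$$\LL=\OO(\DD-\pi^*H),\qquad E=R^1\pi_*\LL.$$
We write $\LL(mP)$ for the twist of $\LL$ by $m(\{P\}\times X)$.
\end{mydef}

The divisor $\DD$ cuts out $H$ on $\{P\}\times X$, so $\LL$ is trivial there. As $C$ has no $g^1_{a+1}$, every $D\in X$ has $h^0(D)=1$ and $h^1(D)=a$. Hence $\pi_*\OO(\DD)=\OO_X$, generated by the equation of $\DD$, and $E$ is a vector bundle of rank $a$.

Recall that $T_X=\pi_*\OO_\DD(\DD)$. Pushing forward $0\to\OO\to\OO(\DD)\to\OO_\DD(\DD)\to0$ therefore gives an exact sequence of vector bundles
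\begin{equation}\label{tangent}
0\longrightarrow T_X\longrightarrow H^1(C,\OO_C)\otimes\OO_X\longrightarrow E(H)\longrightarrow0,
\end{equation}
whose first map is the differential of $u$ \cite[Chapter IV, \S2]{ACGH}.

\begin{lema}\label{zero}
The curve $W$ is isomorphic to the zero scheme of a section of $E$.
\end{lema}

\begin{proof}
The map $u$ is injective, and so is its differential by \eqref{tangent}. Thus $u$ is a closed embedding. Every $L\in W$ has a nonzero section vanishing at $P$, so it lies in $u(X)$. Since $W$ is reduced, $u^{-1}(W)\cong W$.

Pushing forward $0\to\LL\to\LL(P)\to\OO_{\{P\}\times X}\to0$ gives a presentation
$$\OO_X\stackrel{s}{\longrightarrow}E\longrightarrow R^1\pi_*\LL(P)\longrightarrow0.$$
By Riemann-Roch, $h^0(D+P)\geq2$ if and only if $h^1(D+P)\geq a$, that is, if and only if $s(D)=0$. The scheme structures agree as well. Indeed, $W$ is defined by the $(a-1)$st Fitting ideal of the first higher direct image of a Poincar\'e bundle \cite[Chapter IV, \S3]{ACGH}. This construction commutes with base change, so $u^{-1}(W)$ is defined by the $(a-1)$st Fitting ideal of $R^1\pi_*\LL(P)$. By the presentation, that ideal is generated by the components of $s$.
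\end{proof}

\begin{lema}\label{chern}
The total Chern class of $E$ is $(1-x)\exp(\theta)$.
\end{lema}

\begin{proof}
For large $m$ there is an exact sequence
$$0\to\pi_*\LL\to\pi_*\LL(mP)\to\pi_*\bigl(\LL(mP)/\LL\bigr)\to E\to0.$$
The first term is $\OO_X(-H)$. The second is a pullback of the bundle in (M), so its Chern class is $\exp(-\theta)$. The third is an iterated extension of trivial line bundles. Now apply Whitney's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
View $W$ inside $X$ by Lemma \ref{zero}. Its codimension equals the rank of $E$, so its normal bundle is $E|_W$ and its class is
$$[W]=c_a(E)=\frac{\theta^a}{a!}-\frac{x\,\theta^{a-1}}{(a-1)!}.$$
Put $b=\binom ga=\binom g{a+1}=(2a+1)\mathfrak c_a$. By (P),
$$\theta\cdot[W]=(a+1)\binom g{a+1}-a\binom ga=b,\qquad
x\cdot[W]=\binom ga-\binom g{a-1}=\frac{2b}{a+2}.$$
Lemma \ref{chern} gives $c_1(E)=\theta-x$, and \eqref{tangent} gives $K_X=c_1(E)+ax$. By adjunction,
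$$2g_W-2=\bigl(K_X+c_1(E)\bigr)\cdot[W]=\bigl(2\theta+(a-2)x\bigr)\cdot[W]=\frac{4ab}{a+2}.$$
This is the stated formula.
\end{proof}

\begin{rem}
The same construction counts pencils in even genus. A general curve of genus $2a$ has no $g^1_a$, and its scheme $W^1_{a+1}$ is finite and reduced. With $X=C_a$, the bundle $E$ again has rank $a$, and both lemmas hold with the same proofs. The number of pencils of degree $a+1$ is therefore
$$c_a(E)=\binom{2a}a-\binom{2a}{a-1}=\mathfrak c_a,$$
which is Castelnuovo's number.
\end{rem}

\section{Residues and the gonality of the Brill-Noether curve when $g=5$}\label{sec:gon}

The gonality of a curve is the least degree of a nonconstant rational function on it. The computation of this invariant in \cite[Section 2]{CLT} quotes results proved over $\mathbb C$. Here we assume only that the characteristic is not $2$.

\begin{teo}\label{gon}
If $C$ is a general curve of genus $5$, then $W=W^1_4(C)$ has gonality $6$.
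\end{teo}

We begin, as \cite{CLT} does, with the classical description of $W$ (see \cite[p.~207]{ACGH} and \cite[Section III]{Tei84}). Let $V=H^0(K_C)^*$ be the tangent space of $\Pic^4(C)$. The canonical model of $C$ is cut out by a net of quadratic forms on $V$. The singular members of the net have rank four and form a smooth plane quintic $\Gamma$. For $L\in W$, bases $s_0,s_1$ of $H^0(L)$ and $t_0,t_1$ of $H^0(K_C\otimes L^{-1})$ give the member
$$q(L)=(s_0t_0)(s_1t_1)-(s_0t_1)(s_1t_0)\in\operatorname{Sym}^2H^0(K_C).$$
The map $q:W\to\Gamma$ is the \'etale double cover given by the two rulings of each quadric. Its involution is $\iota(L)=K_C\otimes L^{-1}$.

The tangent line $T_LW\subset V$ is the annihilator of the four products $s_it_j$ \cite[Chapter IV, \S4]{ACGH}. In other words,
\begin{equation}\label{vertex}
T_LW=\ker q(L).
\end{equation}

\begin{claim}\label{indep}
Let $Q_1,\dots,Q_m$ be distinct points of $\Gamma$, with $1\leq m\leq5$, whose sum is the polar divisor of a rational function $h$. Then the lines $\ker Q_i\subset V$ are linearly independent.
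\end{claim}

\begin{proof}
The canonical divisors of $\Gamma$ are cut out by conics. No conic contains exactly $m-1$ of the $Q_i$: the corresponding differential, multiplied by $h$, would have one simple pole and no other pole, contrary to the residue theorem.

Let $\ell$ be a line through as many of the $Q_i$ as possible, and suppose that it misses one of them, say $Q_1$. It misses at most two of the others, and if it misses two, then no three of the $Q_i$ are collinear. In every case, the other points missed by $\ell$ lie on a line $\ell'$ that avoids $Q_1$. Then $\ell\cup\ell'$ is a conic of the excluded kind. Hence $\ell$ contains every $Q_i$.

Since $\ell\not\subset\Gamma$, the pencil $\ell$ is spanned by symmetric matrices $A,B$ with $A$ invertible. Write $Q_i=B-\lambda_iA$. The kernels of the $Q_i$ are eigenspaces of $A^{-1}B$ for distinct eigenvalues, so they are independent.
\end{proof}

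\begin{proof}[Proof of Theorem \ref{gon}]
Let $f$ be a nonconstant function of least degree $m$ on $W$, and suppose that $m\leq5$. By minimality, $f$ is separable. Moreover $f\neq f\circ\iota$, because a smooth plane quintic has no function of degree one or two. A general fiber $f^{-1}(c)$ therefore consists of $m$ distinct points $L_1,\dots,L_m$ with distinct images in $\Gamma$. Replacing $f$ by $1/(f-c)$, we may take these points to be the poles of $f$.

The function $f+f\circ\iota$ descends to $\Gamma$, where its polar divisor is $\sum q(L_i)$. By Claim \ref{indep} and \eqref{vertex}, the lines $T_{L_i}W$ are independent in $V$. So there is a translation-invariant $1$-form on $\Pic^4(C)$ whose restriction $\omega$ to $W$ vanishes at $L_2,\dots,L_m$ but not at $L_1$. The only pole of $f\omega$ is then a simple pole at $L_1$, which is impossible. Hence $m\geq6$.

For the opposite inequality we use the argument of Aprodu and Farkas \cite[Section 3]{AF}. Write $q_*\OO_W=\OO_\Gamma\oplus\eta$. As $\Gamma$ has genus $6$, Poincar\'e's formula shows that $W^0_3(\Gamma)$ and its translate by $\eta$ have intersection number $\binom63\neq0$ in $\Pic^3(\Gamma)$. For a line bundle $M$ lying on both, $q^*M$ has degree $6$ and
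$$h^0(q^*M)=h^0(M)+h^0(M\otimes\eta)\geq2.$$
Hence $m=6$.
\end{proof}

\end{document}
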